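\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of the $O(\log^2 n)$ Bound for Metrical Task Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Randomized algorithms for metrical task systems can achieve competitive ratio $O(\log n)$ on hierarchically well-separated trees and $O(\log^2 n)$ on all $n$-point metric spaces. We give an elementary, self-contained proof of these optimal bounds, and hence of the $O((\log n\log\log n)^2)$ bound of Fiat and Mendel. The algorithm follows a randomly perturbed leader at each vertex of the tree, and its analysis is one inequality proved by induction.
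\end{abstract}

\section{Introduction}

In a metrical task system (MTS), as defined by Borodin, Linial and Saks~\cite{BLS92}, a server lives in an $n$-point metric space and is shown tasks one at a time. A task names a price for each point. Having seen it, the server moves wherever it likes, and is charged the distance traveled plus the price at its destination.

The deterministic competitive ratio is $2n-1$ in every space~\cite{BLS92}. The first polylogarithmic randomized algorithm is due to Bartal, Blum, Burch and Tomkins~\cite{BBBT97}. The main theorem of Fiat and Mendel~\cite{FM03} improves the ratio to $O((\log n\log\log n)^2)$ on every metric space. Bubeck, Cohen, Lee and Lee~\cite{BCLL21} reached $O(\log^2 n)$, and Bubeck, Coester and Rabani~\cite{BCR23} showed that some spaces require $\Omega(\log^2 n)$.

These upper bounds begin by embedding the space at random into a \emph{hierarchically well-separated tree} (HST)~\cite{Bar96,Bar98,FRT04}, and the main work is the algorithm for HSTs. Fiat and Mendel obtain $O(\log n\log\log n)$ there. They use \emph{unfair} task systems~\cite{BKRS00,Sei99,BBBT97} to combine algorithms for subtrees, and at each vertex they stack three layers of algorithms for uniform spaces. The optimal $O(\log n)$ bound of~\cite{BCLL21} replaces these layers by mirror descent in continuous time, given by a differential inclusion. Coester and Lee~\cite{CL22} prove it with a single regularizer, implemented by iterated Bregman projections on finely split tasks. These two are the simplest proofs we know. Ebrahimnejad and Lee~\cite{EL22} extend the second to general spaces, with a multiscale DAG in place of the tree. For star metrics, Kesselheim, Molinaro, Patton and Singla~\cite{KMPS26} have a recent proof through the minimax theorem.

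Here we prove the ratio $3+32\ln n$ on $4$-HSTs, and deduce $O(\log^2 n)$ on all spaces. Three points make the proof short.
\begin{enumerate}
\item A server that avoids the supported points of the work function pays little more for service than for movement. So the tasks can be forgotten, and what remains is a static problem: select a point for each function $w$, so that the selection moves little when $w$ grows.
\item Each subtree summarizes $w$ by one number, its \emph{score}. A vertex adds independent bounded noise to the scores of its children and selects the smallest. The score is also the only potential function in the proof. It is monotone and commutes with adding constants, so its size never has to be estimated.
\item A switch between two children is charged mostly to the smaller one. As a result the depth of the tree plays no role, and the depth reduction of~\cite{BBMN15}, used in the mirror descent line of work, is not needed.
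\end{enumerate}
The argument treats arbitrary tasks directly, in discrete time. It involves no regularizer, Lagrange multiplier or limiting process.

Several ingredients come from earlier work. Avoiding supported points is the notion of a reasonable algorithm from~\cite{BBBT97}. Letting a subtree report its amortized cost to its parent is the idea behind the combining theorem of~\cite{FM03}. The rule $r=C\ln\sum_i e^{r_i/C}$ for combining ratios appears for two points in~\cite{FM03} and in general in~\cite{BCLL21}. Rates of order $\ln(1/\theta)$, for a child holding a fraction $\theta$ of the leaves, come from~\cite{BCLL21,CL22}, which also use the standard device of counting movement in one direction only. Following a perturbed leader with exponential noise is the method of Kalai and Vempala~\cite{KV05}. Learning algorithms were applied to MTS in~\cite{BB00,ABBS10}, and Andrew et al.~\cite{ABL13} minimize a randomly biased work function for convex tasks on the line. Our static problem is analogous to the selection of Steiner points in convex body chasing~\cite{Sel20}. What we contribute is the combining theorem of Section~\ref{sec:combine} and its proof.

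\paragraph{Outline of the paper}
Section~\ref{sec:prelim} reduces MTS to the static problem. Section~\ref{sec:combine} shows how solutions for subspaces are combined. Section~\ref{sec:app} derives the competitive ratios. It includes a proof of the known embedding theorem, so no result is used without proof.

\section{Preliminaries}\label{sec:prelim}

Let $(M,d)$ be a finite metric space with an initial point $u_0$. A \emph{task} is a function $c:M\to[0,\infty]$ that is finite somewhere. Serving $c_1,\dots,c_T$ at the points $u_1,\dots,u_T$ costs $\sum_t \bigl(d(u_{t-1},u_t)+c_t(u_t)\bigr)$, and $\OPT$ denotes the least possible cost. An online algorithm picks $u_t$ knowing only $c_1,\dots,c_t$. A randomized online algorithm is \emph{$\rho$-competitive} if, on every fixed task sequence, its expected cost is at most $\rho\cdot\OPT$ plus a constant independent of the sequence.

The \emph{work functions} of a task sequence are
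\begin{equation}\label{eq:work}
w_0(u)=d(u_0,u),\qquad w_t(u)=\min_{v\in M}\bigl\{w_{t-1}(v)+c_t(v)+d(v,u)\bigr\}.
\end{equation}
Thus $w_t(u)$ is the least cost of serving $t$ tasks and then ending at $u$. Each $w_t$ is $1$-Lipschitz, $w_{t-1}\le w_t$ pointwise, and $\min w_T=\OPT$. A point $u$ is \emph{supported} in a function $w\in\R^M$ if $w(u)\ge w(v)+d(u,v)$ for some $v\ne u$.

\begin{definition}\label{def:selector}
Let $r>0$. An \emph{$r$-selector} on $M$ consists of a random map $X:\R^M\to M$ and a non-random \emph{score} $G:\R^M\to\R$ with the following properties.
\begin{itemize}
\item[(S1)] If $w$ is $1$-Lipschitz, then $X(w)$ is never supported in $w$.
\item[(S2)] $G(0)=0$, and $G(w+a)=G(w)+a$ for every $w$ and every constant $a$.
\item[(S3)] If $w\le w'$ pointwise, then $\E\, d\bigl(X(w),X(w')\bigr)\le r\,\bigl(G(w')-G(w)\bigr)$.
\end{itemize}
\end{definition}

\begin{observation}\label{obs:score}
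By (S3), $G$ is nondecreasing. Comparing $w$ with constant functions and using (S2) gives
\begin{equation}\label{eq:sandwich}
\min w\le G(w)\le \max w .
\end{equation}
Also, the scale of the metric is immaterial: $X(w/\lambda)$ and $\lambda G(w/\lambda)$ form an $r$-selector for $\lambda d$.
\end{observation}

The next lemma is a standard telescoping argument for work functions.

\begin{lemma}\label{lem:online}
Given an $r$-selector, the online algorithm that samples $X$ once and serves $c_t$ at $u_t=X(w_t)$ has expected cost at most $(2r+1)(\OPT+\diam M)$.
\end{lemma}

\begin{proof}
Every point other than $u_0$ is supported in $w_0$, so $X(w_0)=u_0$. Let $L=\sum_t d(u_{t-1},u_t)$. Summing (S3) and using \eqref{eq:sandwich}, we get $\E L\le r\,(G(w_T)-G(w_0))\le r\max w_T$.

If the minimum in \eqref{eq:work} for $u=u_t$ were attained at some $v\neq u_t$, then $w_t(u_t)\ge w_t(v)+d(v,u_t)$, contrary to (S1). Hence it is attained at $u_t$, and
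\[
c_t(u_t)=w_t(u_t)-w_{t-1}(u_t)\le w_t(u_t)-w_{t-1}(u_{t-1})+d(u_{t-1},u_t).
\]
So the service costs add up to at most $w_T(u_T)+L$. The expected total cost is therefore at most $(2r+1)\max w_T$, and $\max w_T\le\OPT+\diam M$.
\end{proof}

\section{A Combining Theorem for Selectors}\label{sec:combine}

Suppose that $M$ consists of well-separated parts, each with its own selector. We must choose a part. Taking the part of least score avoids supported points, but may switch too often, so we add noise to the scores. A part whose ratio $r_i$ is far below the target ratio $r$ can afford many switches and gets concentrated noise. A part with $r_i$ close to $r$ cannot, and its switches are charged to the other parts.

\begin{theorem}\label{thm:combine}
Let $M$ be partitioned into nonempty parts $M_1,\dots,M_b$, $b\ge2$. Assume that points in different parts are at distance exactly $\Delta$, and that $\diam M_i\le\Delta/4$ for all $i$. If each $M_i$ has an $r_i$-selector, then $M$ has an $r$-selector, where
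\[
e^{r/16}=\sum_{i=1}^b e^{r_i/16}.
\]
\end{theorem}

\subsection{The Construction of the Combined Selector}

By Observation~\ref{obs:score} we may assume $\Delta=2$. Let $(X_i,G_i)$ be the selector on $M_i$, and put
\[
\ell_i=\frac{r-r_i}{16}>0,\qquad \theta_i=e^{-\ell_i},\qquad
\beta_i=4\theta_i(1-\theta_i),\qquad \beta=\sum_i\beta_i .
\]
The definition of $r$ says that $\sum_i\theta_i=1$. Thus $\beta=4(1-\sum_j\theta_j^2)\le 4(1-e^{-2\ell_i})\le 8\ell_i$ for each $i$. Since $r=r_i+16\ell_i$, this gives
\begin{equation}\label{eq:budget}
r_i+8\ell_i\le r-\beta\qquad\text{for all } i.
\end{equation}

Let $Z_i$ be a random variable in the open interval $(0,1)$ with distribution function
\[
F_i(z)=\frac{e^{2\ell_i z}-1}{e^{2\ell_i}-1},\qquad 0\le z\le 1 .
\]
On $(0,1)$ its density equals $2\ell_iF_i(z)+\theta_i\ell_i/\sinh \ell_i$, and elsewhere it vanishes. As $\ell_i\le\sinh\ell_i$, the density $f_i$ satisfies
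\begin{equation}\label{eq:density}
f_i(z)\le 2\ell_iF_i(z)+\theta_i\qquad\text{for all } z\in\R .
\end{equation}
We take $Z_1,\dots,Z_b,X_1,\dots,X_b$ to be independent.

\medskip\noindent\textsc{Selector.}
Given $w\in\R^M$, let
\[
g_i=G_i(w|_{M_i}),\qquad m=\min_i\,(g_i+Z_i),
\]
and let the \emph{leader} $I$ be the first index that attains this minimum. Define
\begin{equation}\label{eq:def}
X(w)=X_I(w|_{M_I}),\qquad
G(w)=\frac1r\Bigl((r-\beta)\,\E m+\sum_i\beta_ig_i-2\,\E\theta_I\Bigr)-\kappa,
\end{equation}
where the constant $\kappa$ is chosen so that $G(0)=0$.

\medskip
The $g_i$ are not random, so $m$ and $I$ depend on the noise $Z_1,\dots,Z_b$ but not on $X_1,\dots,X_b$.

\subsection{Proof of Theorem~\ref{thm:combine}}

Fix $w\le w'$, and write $g_i',m',I'$ for the quantities above computed from $w'$, with the same noise. Let
\[
\delta_i=g_i'-g_i,\qquad D=m'-m .
\]
These are nonnegative because each $G_i$ is nondecreasing. We first bound the probability that a given part loses the lead.

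\begin{lemma}\label{lem:exit}
For every $i$, \ $\Pr[I=i,\ I'\ne i]\le 2\ell_i\,\E\bigl[D\,\one_{I=i}\bigr]+\theta_i\delta_i$.
\end{lemma}

\begin{proof}
Condition on all $Z_j$ with $j\ne i$, and let $s=\min_{j\ne i}(g_j+Z_j)-g_i$. If $I=i$, then $Z_i\le s$. If $I'\ne i$, then $g_i'+Z_i\ge\min_{j\ne i}(g'_j+Z_j)\ge g_i+s$, that is, $Z_i\ge s-\delta_i$. By \eqref{eq:density}, both happen with probability at most
\[
\int_{s-\delta_i}^{s}f_i(z)\,dz
\le 2\ell_i\int_{s-\delta_i}^{s}\Pr[Z_i\le z]\,dz+\theta_i\delta_i
=2\ell_i\,\E\bigl[\min\{\delta_i,\,s-Z_i\}\,\one_{Z_i<s}\bigr]+\theta_i\delta_i .
\]
When $Z_i<s$ we have $I=i$ and $m=g_i+Z_i$, while $m'\ge\min\{g_i+\delta_i+Z_i,\ g_i+s\}$. So in this case $D\ge\min\{\delta_i,s-Z_i\}$. Averaging over the $Z_j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:combine}]
(S1). Let $w$ be $1$-Lipschitz and $u=X(w)$. No point of $M_I$ supports $u$, by (S1) for $X_I$. Let $v\in M_j$ with $j\ne I$. On each part, $w$ varies by at most $\frac12$, so \eqref{eq:sandwich} gives $w(u)\le g_I+\frac12$ and $g_j\le w(v)+\frac12$. Moreover $g_I\le g_j+Z_j-Z_I<g_j+1$. Hence $w(u)<w(v)+2=w(v)+d(u,v)$.

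(S2). Adding $a$ to $w$ adds $a$ to $m$ and to every $g_i$, and does not change $I$. By \eqref{eq:def}, it adds $a$ to $G$.

(S3). On the event $I=I'=i$ we have $D=\delta_i$. This event is independent of $X_i$, so by (S3) for $X_i$ it contributes at most $\Pr[I=I'=i]\,r_i\delta_i\le\E[r_iD\,\one_{I=i}]$ to the expected distance. If $I\ne I'$, the distance is $2$. Thus
\begin{equation}\label{eq:split}
\E\,d\bigl(X(w),X(w')\bigr)\le \E[r_ID]+2\Pr[I\ne I'] .
\end{equation}
Next,
\[
\one_{I\ne I'}\le 2(1-\theta_I)\,\one_{I\ne I'}+\theta_I-\theta_{I'} .
\]
Indeed, both sides vanish if $I=I'$, and otherwise the right side is $2-\theta_I-\theta_{I'}\ge1$. Taking expectations and applying Lemma~\ref{lem:exit},
\begin{align}
2\Pr[I\ne I']&\le \sum_i4(1-\theta_i)\Pr[I=i,\ I'\ne i]+2\,\E[\theta_I-\theta_{I'}]\nonumber\\
&\le 8\,\E[\ell_ID]+\sum_i\beta_i\delta_i+2\,\E[\theta_I-\theta_{I'}] .\label{eq:switch}
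\end{align}
Substitute \eqref{eq:switch} into \eqref{eq:split}, and use \eqref{eq:budget} together with $D\ge0$:
\[
\E\,d\bigl(X(w),X(w')\bigr)\le(r-\beta)\,\E D+\sum_i\beta_i\delta_i+2\,\E[\theta_I-\theta_{I'}]
=r\,\bigl(G(w')-G(w)\bigr).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{An $O(\log^2 n)$-Competitive Algorithm for Every Metric Space}

\begin{definition}
A finite metric space is a \emph{$4$-HST} if it is a single point, or if it has a partition as in Theorem~\ref{thm:combine} whose parts are $4$-HSTs.
\end{definition}

Recall that an \emph{ultrametric} satisfies $d(u,v)\le\max\{d(u,y),d(y,v)\}$. An ultrametric whose nonzero distances differ by powers of $4$ is a $4$-HST: partition it by the equivalence relation $d(u,v)<\diam M$, and recurse. Rounding distances up to powers of $4$ therefore turns any ultrametric, and in particular an HST with any separation, into a $4$-HST, at the loss of a factor $4$.

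\begin{theorem}\label{thm:hst}
On an $n$-point $4$-HST there is a randomized online algorithm with expected cost at most $(3+32\ln n)(\OPT+\diam M)$. Consequently, MTS on any $n$-point ultrametric has competitive ratio $O(\log n)$.
\end{theorem}

\begin{proof}
A single point $u$ has a $1$-selector, with $G(w)=w(u)$. By Theorem~\ref{thm:combine} and induction, an $n$-point $4$-HST has an $r$-selector with $e^{r/16}=ne^{1/16}$, that is, $r=1+16\ln n$. Apply Lemma~\ref{lem:online}.
\end{proof}

To pass to general spaces we use the embedding of Fakcharoenphol, Rao and Talwar, which builds on the random partitions of~\cite{CKR01}. We recall their argument. Let $H_n=\sum_{k\le n}1/k$.

\begin{theorem}[\cite{FRT04}]\label{thm:frt}
Every $n$-point metric space $(M,d)$ has a random $4$-HST metric $d'$ on the same points such that $d\le d'\le 8\diam M$ always, and $\E\,d'(u,v)\le 6H_n\,d(u,v)$ for all $u,v$.
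\end{theorem}

\begin{proof}
Order $M$ uniformly at random, and independently pick $\tau$ uniformly in $[0,1)$. For $j\in\mathbb Z$ let $R_j=4^{j+\tau}$, and let $\pi_j(u)$ be the first point at distance at most $R_j$ from $u$. For $u\neq v$ define
\[
d'(u,v)=\max\{8R_j:\ \pi_j(u)\ne\pi_j(v)\}.
\]
All sufficiently small $j$ qualify, and no $j$ with $R_j\ge\diam M$ does. If $\pi_j$ separates $u$ from $v$, it separates any third point from one of them. So $d'$ is an ultrametric, and hence a $4$-HST. For the maximizing $j$ we have $\pi_{j+1}(u)=\pi_{j+1}(v)$, so $d(u,v)\le2R_{j+1}=d'(u,v)$.

Fix $u\neq v$. List the points as $y_1,\dots,y_n$ so that $a_k=\min\{d(y_k,u),d(y_k,v)\}$ is nondecreasing, and let $b_k=\max\{d(y_k,u),d(y_k,v)\}\le a_k+d(u,v)$. Suppose $\pi_j(u)\ne\pi_j(v)$, and let $y_k$ be the first point in the random order with $a_k\le R_j$. Then $R_j<b_k$, and $y_k$ precedes all of $y_1,\dots,y_{k-1}$. The latter event has probability $1/k$ and is independent of $\tau$. Therefore
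\[
\E\,d'(u,v)\le\sum_k\frac1k\,\E\sum_j 8R_j\one_{a_k\le R_j<b_k}
=\sum_k\frac8k\int_{\R}4^x\,\one_{a_k\le4^x<b_k}\,dx
\le\frac{8H_n}{\ln4}\,d(u,v).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
On every $n$-point metric space, MTS has a randomized online algorithm with competitive ratio $6H_n(3+32\ln n)=O(\log^2n)$.
\end{theorem}

\begin{proof}
Sample $d'$ and run the algorithm of Theorem~\ref{thm:hst} on $(M,d')$. Its true cost is at most its cost under $d'$. An optimal schedule for $d$ has expected cost at most $6H_n\OPT$ under $d'$. So the algorithm pays at most $(3+32\ln n)(6H_n\OPT+8\diam M)$ in expectation.
\end{proof}

This contains the main theorem of~\cite{FM03}, as well as their $O(\log^2 n)$ bound for equally spaced points on the line.

\subsection{Weighted Caching with $K+1$ Pages}

The remaining upper bound of~\cite{FM03} also follows. A cache holds $K$ out of $K+1$ pages, and fetching page $u$ costs $p_u>0$.

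\begin{corollary}
Weighted caching with $K+1$ pages has an $O(\log K)$-competitive randomized algorithm.
\end{corollary}

\begin{proof}
Let the state be the missing page. A request for $u$ is the task with cost $\infty$ at $u$ and $0$ elsewhere. Up to an additive constant, the total fetching cost is the movement in the metric $d(u,v)=(p_u+p_v)/2$, $u\ne v$. This is within a factor $2$ of the ultrametric $\max\{p_u,p_v\}$, so Theorem~\ref{thm:hst} applies.
\end{proof}

\section{Concluding Remarks}

The algorithm draws all its randomness at the start, and afterwards its position depends only on the current work function. We have not tried to optimize the constants. By~\cite{BCR23}, the order of growth in Theorem~\ref{thm:main} cannot be improved in general, and that in Theorem~\ref{thm:hst} cannot be improved on any space.

The algorithms of~\cite{CL22,EL22} have the further property of being $1$-competitive for service costs. Our proof does not give this, since Lemma~\ref{lem:online} charges service to movement. It would be interesting to obtain that refinement by an equally short argument, and to construct $O(\log^2n)$-selectors directly on general metric spaces.

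\end{document}
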